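\documentclass[reqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pp}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cube}{\mathcal{C}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\nt}[1]{\left\lVert#1\right\rVert_{\tau}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title[Data assimilation from temperature alone]{Data assimilation for the 3D B\'enard convection in a box utilizing measurements of only the temperature}
\author{Claude}
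\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Charney's conjecture for the three-dimensional Boussinesq equations in a rectangular box with no-slip walls, isothermal top and bottom, and insulated sides. For all Rayleigh and Prandtl numbers, two Leray--Hopf weak solutions whose temperatures agree in an arbitrarily small subdomain during a time interval are identical during that interval. No regularity or genericity is assumed. If the reference solution stays bounded in $H^1$, then finitely many nodal values or volume averages of the temperature in the subdomain are determining, and a variational algorithm recovers the velocity and the temperature from them at an exponential rate. The proof rests on a rigidity property of viscous flows that are tangent to the isotherms near a corner of the box.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The purpose of data assimilation is to reconstruct the state of an evolving system from a model and a stream of incomplete measurements. For dissipative equations its theoretical basis is the existence of finitely many determining parameters, discovered by Foias and Prodi \cite{FP}. Azouani, Olson and Titi \cite{AOT} turned this property into an algorithm for general coarse observables, by adding to the model a term that nudges it toward the data.

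In practice some state variables are not measured at all. Farhat, Jolly and Titi \cite{FJT} showed that velocity data suffice for the 2D B\'enard problem. Farhat, Lunasin and Titi showed that one velocity component suffices for the 2D Navier--Stokes equations \cite{FLT1}, and then for the 2D B\'enard problem \cite{FLT2}. In three dimensions, velocity data were treated in \cite{BB}, under a condition on the data that implies regularity.

The opposite problem is to recover the velocity from the temperature. It goes back to Charney, Halem and Jastrow \cite{CHJ}, and the assertion that this is possible is known as Charney's conjecture. It is singled out in \cite{FLT1} as an open problem for B\'enard convection, already in two dimensions. It has been proved for convection in porous media \cite{FLT3}, for the planetary geostrophic model \cite{FLT4}, and for convection at infinite or sufficiently large Prandtl number \cite{FGMMW}. In these regimes the inertia of the fluid is absent or weak, so that the momentum equation is stable once the buoyancy is prescribed. For general parameters this mechanism is lost. The computations in \cite{Altaf,ACB} show that nudging the temperature may fail, while those in \cite{Fossella} show that an ensemble Kalman filter succeeds in two chaotic 2D regimes.

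In this work we prove the conjecture for the full three-dimensional system
\begin{subequations}\label{Bous}
\begin{align}
&\pp_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=T\mathbf e_3,\qquad \dv u=0,\\
&\pp_tT-\kappa\Delta T+u\cdot\nabla T=0,
\end{align}
in the box $\Om=(0,L_1)\times(0,L_2)\times(0,1)$, with coordinates $(x,y,z)$. Let $\Gamma_0$, $\Gamma_1$ and $\Gamma_s$ be its bottom, top and sides. The boundary conditions are those of a laboratory cell:
\begin{equation}
u|_{\pp\Om}=0,\qquad T|_{\Gamma_0}=1,\qquad T|_{\Gamma_1}=0,\qquad \pp_nT|_{\Gamma_s}=0 .
\end{equation}
\end{subequations}
The viscosity $\nu>0$ and the diffusivity $\kappa>0$ are arbitrary, and hence so are the Rayleigh number $1/(\nu\kappa)$ and the Prandtl number $\nu/\kappa$. We consider temperatures in the physical range $0\le T\le1$, which is preserved by the evolution.

The temperature is observed in a fixed nonempty open set $\omega\subset\Om$, which may be arbitrarily small. As in \cite{AOT,FLT1}, we allow two kinds of linear interpolants $I_h$, $0<h\le1$. Those of type I map $H^1(\Om)$ to $L^2(\omega)$ and satisfy
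\begin{equation}\label{app}
\norm{\varphi-I_h\varphi}_{L^2(\omega)}\le c_0h\norm{\varphi}_{H^1(\Om)}.
\end{equation}
Those of type II map $H^2(\Om)$ to $L^2(\omega)$ and satisfy
\begin{equation}\label{app2}
\norm{\varphi-I_h\varphi}_{L^2(\omega)}\le c_0h\norm{\varphi}_{H^1(\Om)}+c_0h^2\norm{\varphi}_{H^2(\Om)}.
\end{equation}
If $\omega$ is a cube with a grid of mesh $h$, then cell averages are of type I and the trilinear interpolant of the nodal values is of type II. Every interpolant of type I is also of type II.

Our algorithm is a cycled variational scheme of the kind introduced in \cite{LDT}. Let $Z=(u,T)$ be the reference solution, let $\mathcal D(t)=I_hT(t)+e(t)$ be the data, with noise $e$, and put $t_n=n\ell$. Starting from an arbitrary guess $B_0\in L^2(\Om)^4$, define
\begin{subequations}\label{DA}
\begin{align}
A_n&\in\operatorname*{argmin}_{A\in\K_M}\Big\{\norm{A-B_n}_{L^2(\Om)}^2+\mu\int_0^\ell\norm{I_hT_A(s)-\mathcal D(t_n+s)}_{L^2(\omega)}^2ds\Big\},\\
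B_{n+1}&=Z_{A_n}(\ell).
\end{align}
\end{subequations}
Here $Z_A=(u_A,T_A)$ solves \eqref{Bous} with initial value $A$, the set $\K_M$ is a bounded set of admissible states in $H^1$, and $\mu>0$ is the weight given to the data.

We establish three results.
\begin{enumerate}[(1)]
\item The temperature in $\omega$ determines a Leray--Hopf weak solution uniquely (Theorem \ref{th_unique}).
\item Finitely many temperature measurements determine every weak solution, asymptotically in time, up to any prescribed tolerance (Theorem \ref{th_weak}).
\item If the reference solution is bounded in $H^1$, then \eqref{DA} converges to it exponentially from finitely many measurements, and is stable under noise (Theorem \ref{th_alg}). Finitely many measurements also single it out among all weak solutions (Theorem \ref{th_det}).
\end{enumerate}
The first two results do not assume any regularity of the solutions. The proofs also cover a rectangle in two dimensions, where the bound in (3) holds automatically after a transient.

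We now describe the main idea. If two solutions have the same temperature, then the difference $w$ of their velocities solves an Oseen system and satisfies $w\cdot\nabla T=0$. We show that this constraint forces the pressure difference to be constant on the bottom, and that it determines the derivative of the pressure along $\nabla T$. The pressure thereby becomes a Volterra operator acting on $\nabla w$, and the Oseen system becomes a perturbed heat equation. On the wall $x=0$ the component $w_1$ has zero Cauchy data. The component $w_2$ is recovered from $w_1$ by integrating the divergence condition from the adjacent wall $y=0$. Near the corner where these walls meet the bottom, the resulting estimates close and give $w=0$.

The closest earlier work on this mechanism concerns the Stokes system with one vanishing velocity component, which corresponds to $T=1-z$ and a fluid at rest; see Lions and Zuazua \cite{LZ}, and also \cite{CG}. That problem is related to the Pompeiu problem, in which corners are a classical source of rigidity \cite{BST}. Here the isotherms are curved, move in time, and are not known in advance. The use of Carleman weights to absorb Volterra terms comes from \cite{BK}. The passage from an observability inequality to the convergence of a scheme like \eqref{DA} is familiar in moving horizon estimation \cite{RRM}.

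Our thresholds for $h$ and $\mu$ come from compactness and are not explicit. We make no claim about the convergence of temperature nudging, or about the cost of the minimization in \eqref{DA}. The shape of the container matters: statement (1) is false in a periodic layer and in a circular cylinder (Remark \ref{rem_geom}).

Section \ref{pre} contains the functional setting and the auxiliary estimates. Section \ref{unique} proves uniqueness. Sections \ref{typeI} and \ref{typeII} treat observables of type I and type II. Two technical proofs are given in the appendices.

\section{Preliminaries}\label{pre}

Let $H$ and $V$ be the closures in $L^2(\Om)^3$ and $H^1(\Om)^3$ of the smooth, compactly supported, divergence free fields. For a pair $Z=(u,T)$ we write
\[
|Z|_0^2=\norm{u}_{L^2}^2+\norm{T}_{L^2}^2,\qquad |Z|_1^2=\norm{\nabla u}_{L^2}^2+\norm{\nabla T}_{L^2}^2 .
\]
Let $\K_M$ be the set of pairs $(u,T)\in V\times H^1(\Om)$ such that $T|_{\Gamma_0}=1$, $T|_{\Gamma_1}=0$, $0\le T\le1$ and $|Z|_1\le M$. It is compact for the norm $|\cdot|_0$.

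Since $\Om$ is a convex polyhedron, there is $\sigma\in(0,\frac12]$ such that the solution of $-\Delta v+\nabla\pi=g$, $\dv v=0$, $v|_{\pp\Om}=0$, $\int_\Om\pi=0$ satisfies
\begin{align}
\norm{v}_{H^2}+\norm{\pi}_{H^1}&\le C\norm{g}_{L^2},\label{stokesH2}\\
\norm{v}_{C^{1,\sigma}(\overline\Om)}+\norm{\pi}_{C^{\sigma}(\overline\Om)}&\le C\norm{g}_{L^6}.\label{stokesC1}
\end{align}
See \cite{Dauge} for \eqref{stokesH2}, and \cite[Chapter 11]{MR} or \cite{GNS} for \eqref{stokesC1}.

A \emph{weak solution} of \eqref{Bous} on an interval $J$ is a pair
\[
u\in C_w(J;H)\cap L^2_{loc}(J;V),\qquad T\in C(J;L^2)\cap L^2_{loc}(J;H^1),\qquad 0\le T\le1,
\]
that satisfies \eqref{Bous} in the usual variational sense, and for which
\[
\tfrac12\norm{u(t)}_{L^2}^2+\nu\int_{t_0}^t\norm{\nabla u}_{L^2}^2\,ds\le\tfrac12\norm{u(t_0)}_{L^2}^2+\int_{t_0}^t\!\int_\Om Tu_3
\]
holds for a.e.\ $t_0$ and all $t>t_0$. It is \emph{strong} if it also belongs to $C(J;H^1)\cap L^2_{loc}(J;H^2)$.

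The difference $d=(w,\theta)=Z-\tilde Z$ of two solutions satisfies
\begin{subequations}\label{lin}
\begin{align}
&\pp_tw-\nu\Delta w+(u\cdot\nabla)w+(w\cdot\nabla)\tilde u+\nabla q=\theta\mathbf e_3,\qquad\dv w=0,\label{lin_w}\\
&\pp_t\theta-\kappa\Delta\theta+\tilde u\cdot\nabla\theta+w\cdot\nabla T=0,\label{lin_t}\\
&w|_{\pp\Om}=0,\qquad\theta|_{\Gamma_0\cup\Gamma_1}=0,\qquad\pp_n\theta|_{\Gamma_s}=0 .
\end{align}
\end{subequations}
We also regard \eqref{lin} as a linear system for an unknown $d$ that need not equal $Z-\tilde Z$. Its strong solutions are those in $C(J;H^1)\cap L^2_{loc}(J;H^2)$.

The next proposition collects standard facts. The buoyancy force is bounded by $1$, and the temperature equation is linear in $T$, so they follow from the usual Navier--Stokes theory and \eqref{stokesH2}; see \cite{CF,FMRT,Temam}.

\begin{proposition}\label{standard}
\begin{enumerate}[(a)]
\item Weak solutions exist globally for all $u_0\in H$ and $0\le T_0\le1$. There is $R_0$ such that each of them satisfies, for all large $t$,
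\[
\sup_{[t,t+1]}|Z|_0^2+\int_t^{t+1}|Z|_1^2\,ds\le R_0^2 .
\]
A sequence of weak solutions on $(0,1)$ with this bound has a subsequence that converges in $L^2(\Om\times(0,1))$ to a weak solution.
\item For every $M$ there are $\ell_M\in(0,1]$ and $M'\ge M$ such that each $A\in\K_M$ generates a unique strong solution $Z_A$ on $[0,\ell_M]$, with values in $\K_{M'}$. These solutions are bounded in $L^2(0,\ell_M;H^2)\cap H^1(0,\ell_M;L^2)$.
\item If $Z$ is a weak solution, then for a.e.\ $t_0$ the state $Z(t_0)$ belongs to some $\K_M$. For each such $M$, the solution $Z$ coincides on $[t_0,t_0+\ell_M]$ with the strong solution starting from $Z(t_0)$.
\item If $Z$ is a strong solution with values in $\K_M$ and $\tilde Z$ is a weak solution, then for a.e.\ $t_0$
\[
\int_{t_0}^{t_0+2}|Z-\tilde Z|_1^2\,ds\le C_M|Z(t_0)-\tilde Z(t_0)|_0^2 .
\]
\item If $Z,\tilde Z$ start in $\K_M$ and $\ell\le\ell_M$, then strong solutions of \eqref{lin} satisfy
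\begin{equation}\label{smoothing}
\sup_{[0,\ell]}\big(|d|_0^2+t|d|_1^2\big)+\int_0^\ell\big(|d|_1^2+t\norm{d}_{H^2}^2+t|\pp_td|_0^2\big)dt\le C_M|d(0)|_0^2 .
\end{equation}
\end{enumerate}
\end{proposition}

We will need more regularity than this. The following statement is proved in Appendix A.

\begin{proposition}\label{regularity}
Let $Z,\tilde Z$ be strong solutions of \eqref{Bous} on an open interval $J$, and let $(w,\theta)$ be a strong solution of \eqref{lin} on $J$. Then:
\begin{enumerate}[(i)]
\item $u,\tilde u,w,T,\theta$ are real analytic in $\Om\times J$.
\item The norms of $u,\tilde u,w,\pp_tT$ in $C^{1,\sigma}(\overline\Om)$, of $q,\pp_tw$ in $C^\sigma(\overline\Om)$, of $T$ in $C^{3,\sigma}(\overline\Om)$, and of $(w,q)$ in $H^2\times H^1$ are locally bounded on $J$.
\item $T_z<0$ and $T_{zz}=0$ on $\overline\Gamma_0\times J$.
\end{enumerate}
\end{proposition}

Finally, we state a Carleman estimate with a source in divergence form. Such estimates are due to Imanuvilov and Yamamoto \cite{IY}. We need a particular weight and the dependence on its convexity, so we give a proof in Appendix B. For $K\ge12$ and $0<\delta\le1/(8K)$ put
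\begin{equation}\label{weight}
\psi=-x+\frac K2x^2-\frac12(y^2+z^2+t^2),\qquad\cube_\delta=(-\delta,\delta)^4 .
\end{equation}
Given an open set $O\subset\R^3$, write $\nt{g}=\norm{e^{\tau\psi}g}_{L^2(O\times\R)}$.

\begin{lemma}\label{carleman}
Let $v\in L^2(\R;H^1_0(O))$ and $F,G\in L^2(O\times\R)$ vanish outside a compact subset of $\cube_\delta$, and suppose that $\pp_tv-\Delta v=F+\dv G$ in $O\times\R$. Then, for $\tau\ge1$,
\begin{equation}\label{energy}
\nt{\nabla v}\le C\big(\tau\nt{v}+\nt{G}+\tau^{-1}\nt{F}\big).
\end{equation}
If $O=\R^3$ and $\tau\ge\tau_0(K,\delta)$, then
\begin{equation}\label{carl}
\nt{\nabla v}\le C\Big(\frac\tau K\Big)^{1/2}\big(\nt{G}+\tau^{-1}\nt{F}\big).
\end{equation}
The constant $C$ is absolute.
\end{lemma}

\section{Uniqueness analysis with observations of the temperature}\label{unique}

We first prove a unique continuation property for the linear system \eqref{lin}. All the other results follow from it.

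\begin{theorem}\label{th_linear}
Let $Z,\tilde Z$ be strong solutions of \eqref{Bous} on an open interval $J$, and let $(w,\theta)$ be a strong solution of \eqref{lin} on $J$. If $\theta$ vanishes on a nonempty open subset of $\Om\times J$, then $w=0$ and $\theta=0$ in $\Om\times J$.
\end{theorem}

\begin{proof}
By Proposition \ref{regularity}(i), $\theta$ vanishes identically. Hence \eqref{lin_t} gives
\begin{equation}\label{tangent}
w\cdot\nabla T=0\qquad\text{in }\Om\times J .
\end{equation}
By analyticity again, it suffices to show that $w$ vanishes on some open set. We will not use the temperature equation any further. After dividing \eqref{lin_w} by $\nu$, rescaling time, and renaming $u/\nu$, $\tilde u/\nu$ and $q/\nu$, we may therefore assume that
\begin{equation}\label{oseen}
\pp_tw-\Delta w+(u\cdot\nabla)w+(w\cdot\nabla)\tilde u+\nabla q=0 .
\end{equation}
We may also assume that $0\in J$. We restrict $t$ to a compact neighborhood of $0$, on which the bounds of Proposition \ref{regularity} are uniform. There are $z_0,c>0$ such that $T_z\le-c$ in the closed layer $0\le z\le z_0$.

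\smallskip
\noindent\emph{Step 1. The pressure is constant on the bottom.}
Fix $t$, and put $s=1-T$, $\alpha(x,y)=s_z(x,y,0)\ge c$ and $\nabla'=(\pp_x,\pp_y,0)$. Then $\alpha\in C^2(\overline\Gamma_0)$. Since $s\in C^3(\overline\Om)$ and $s=s_{zz}=0$ on $\Gamma_0$, we have
\begin{equation}\label{taylor}
\nabla's=O(z),\qquad\Delta s=O(z),\qquad\alpha^{-2}|\nabla s|^2=1+O(z^2).
\end{equation}
Choose $k\in C_c^\infty(0,1)$ with $\int k=1$, and let $k_\eps(r)=\eps^{-1}k(r/\eps)$ for $\eps<cz_0$. We regard $k_\eps(s)$ as a function on the layer, extended by zero to $\Om$. It is supported in $0<z\le\eps/c$. Let $\eta(x,y)$ be a finite linear combination of the functions $\cos(j\pi x/L_1)\cos(m\pi y/L_2)$, and set
\[
\Phi=\alpha^{-2}k_\eps(s)\nabla'\eta .
\]
This field vanishes near the top and the bottom, and is tangent to $\Gamma_s$. Testing \eqref{oseen} with $\Phi$ gives
\begin{equation}\label{tested}
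\int_\Om q\dv\Phi=\int_\Om\big(\pp_tw+(u\cdot\nabla)w+(w\cdot\nabla)\tilde u\big)\cdot\Phi-\int_{\Gamma_s}\pp_nw\cdot\Phi-\int_\Om w\cdot\Delta\Phi .
\end{equation}

We claim that the right-hand side is $O(\eps^\sigma)$. The $L^1$ norms of $\Phi$ on $\Om$ and on $\Gamma_s$ are bounded. The bracket in the first integral is $C^\sigma$ and vanishes on $\Gamma_0$, so it is $O(z^\sigma)$. Along an edge of the bottom, $w$ vanishes on two transversal faces, so $\nabla w=0$ there. Hence $\pp_nw=O(z^\sigma)$ on $\Gamma_s$. For the third integral, \eqref{taylor} gives
\begin{align*}
\Delta\Phi&=\alpha^{-2}|\nabla s|^2k_\eps''\nabla'\eta+k_\eps'\big(\alpha^{-2}\Delta s\,\nabla'\eta+2(\nabla's\cdot\nabla')(\alpha^{-2}\nabla'\eta)\big)+k_\eps\Delta(\alpha^{-2}\nabla'\eta)\\
&=k_\eps''(s)\nabla'\eta+O(\eps^{-1})\mathbf 1_{\{z\le\eps/c\}} .
\end{align*}
The remainder contributes $O(\eps)$, because $w=O(z)$. The singular term contributes nothing, since by \eqref{tangent}
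\[
\int_\Om k_\eps''(s)\,w\cdot\nabla'\eta=\int_\Om w\cdot\nabla\big(\eta\,k_\eps''(s)\big)=0 .
\]
This proves the claim.

On the left-hand side of \eqref{tested} we have $\dv\Phi=O(\eps^{-1})$. We may thus replace $q$ by its trace $q_0=q|_{z=0}$, with an error $O(\eps^\sigma)$. Let $z=\mathcal Z(x,y,r)$ be the $C^3$ inverse of $r=s(x,y,z)$ in the layer. Then
\[
m_\eps:=\int_0^1k_\eps(s)\,dz=\int k_\eps(r)\,\pp_r\mathcal Z\,dr\longrightarrow\alpha^{-1}\qquad\text{in }C^1(\overline\Gamma_0).
\]
Since $\int_0^1\dv\Phi\,dz=\dv(\alpha^{-2}m_\eps\nabla'\eta)$, letting $\eps\to0$ gives
\begin{equation}\label{neumann}
\int_{\Gamma_0}q_0\dv(\alpha^{-3}\nabla'\eta)\,dx\,dy=0 .
\end{equation}
By density, \eqref{neumann} holds for all $\eta\in H^2(\Gamma_0)$ with zero normal derivative. Let $\bar q_0$ be the mean of $q_0$. The Neumann problem $\dv(\alpha^{-3}\nabla'\eta)=q_0-\bar q_0$ has such a solution, by even reflection. Hence $q_0=\bar q_0$. Subtracting this bounded function of time from $q$, we have from now on
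\[
q=0\quad\text{on }\Gamma_0 .
\]

\smallskip
\noindent\emph{Step 2. The pressure along the gradient lines of $T$.}
Take the scalar product of \eqref{oseen} with $\nabla T$, and use \eqref{tangent} to move derivatives from $w$ to $\nabla T$. We get
\begin{equation}\label{pressure}
\nabla T\cdot\nabla q=-2\sum_{i,j}\pp_jw_i\,\pp_i\pp_jT+w\cdot b,
\end{equation}
where
\[
b=\nabla\pp_tT-\nabla\Delta T+(u\cdot\nabla)\nabla T-\sum_i\pp_iT\,\nabla\tilde u_i
\]
is bounded and continuous on $\overline\Om$. In the layer define
\[
X=\frac{\nabla T}{T_z}=(X_1,X_2,1).
\]
Then $X\cdot\nabla q=g$, where $g$ is the right-hand side of \eqref{pressure} divided by $T_z$. The field $X$ is $C^2$ and tangent to $\Gamma_s$. Each point of the layer is therefore joined to $\Gamma_0$ by an integral curve of $X$, and these curves preserve each side wall. The value of $q$ at an interior point is the integral of $g$ along its curve. By continuity the same is true on the side walls. In particular, $|q|\le Cz$.

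On the wall $x=0$, both $w$ and its tangential derivatives vanish. Hence $\pp_xw_1=-\pp_yw_2-\pp_zw_3=0$ there. Also $T_{xy}=T_{xz}=0$ on this wall, because $T_x=0$. The sum in \eqref{pressure} reduces to $\sum_i\pp_xw_i\,\pp_x\pp_iT=0$, so $g=0$ on the wall. We conclude that
\begin{equation}\label{cauchy}
w_1=\pp_xw_1=q=0\qquad\text{on }\{x=0,\ z\le z_0\}.
\end{equation}

\smallskip
\noindent\emph{Step 3. Localization at the corner.}
We work near the origin, where $\Om$ coincides with the octant $O=\{x,y,z>0\}$. The function $T_x$ vanishes on $x=0$ and on $z=0$, and $T_y$ vanishes on $y=0$ and on $z=0$. Since $T\in C^3(\overline\Om)$,
\begin{equation}\label{Tbounds}
|X_1|\le Cxz,\qquad|X_2|\le Cyz,\qquad|T_{xy}|+|T_{yz}|\le Cy .
\end{equation}
Let $K$, $\delta$ and $\psi$ be as in \eqref{weight}, with $\delta$ small. In the rest of the proof $C$ is independent of $K$, $\delta$ and $\tau$. Take $\zeta\in C_c^\infty(\cube_\delta)$ with $\zeta=1$ on $\cube_{\delta/2}$, and set
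\[
W=\zeta w,\qquad Q=\zeta q .
\]
We denote by $r$ any bounded function, independent of $\tau$, that is supported in $\cube_\delta\setminus\cube_{\delta/2}$. On this set $\psi\le-\delta^2/8$ whenever $x\ge0$. Hence $\nt{r}\le R$, where $R$ stands for any quantity of the form $C_{K,\delta}\,e^{-\tau\delta^2/8}$.

By \eqref{tangent}, \eqref{oseen}, \eqref{pressure} and \eqref{Tbounds}, the following relations hold in $O\times\R$:
\begin{align}
&\pp_tW_i-\Delta W_i=F_i-\pp_iQ,\qquad|F_i|\le C(|W|+|\nabla W_i|)+r,\label{Weq}\\
&\dv W=r,\qquad W_3=-X_1W_1-X_2W_2,\label{Wdiv}\\
&|X\cdot\nabla Q|\le C\big(|\nabla W_1|+|\nabla W_3|+|\pp_yW_2|+y|\nabla W_2|+|W|\big)+r .\label{Qeq}
\end{align}
The factor $y$ in \eqref{Qeq} is essential, because we cannot estimate $\nabla W_2$ as well as $\nabla W_1$. Accordingly, we define
\[
D=\nt{\nabla W_1}+\nt{\nabla W_3}+\nt{\pp_yW_2}+\nt{y\nabla W_2}.
\]

\smallskip
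\noindent\emph{Step 4. Weighted Hardy inequalities.}
Let $f$ be a component of $W$, so that $|f|\le C_\delta\,y$. Integrate $\pp_y(y^{-1}f^2e^{2\tau\psi})$ and $\pp_y(\tau yf^2e^{2\tau\psi})$ over $O\times\R$. There are no boundary terms, and $\psi_y=-y$. By Young's inequality,
\begin{align*}
\nt{f/y}^2+2\tau\nt{f}^2&\le\nt{f/y}^2+\nt{\pp_yf}^2,\\
2\tau^2\nt{yf}^2-\tau\nt{f}^2&\le\tau^2\nt{yf}^2+\nt{\pp_yf}^2 .
\end{align*}
Therefore
\begin{equation}\label{hardy}
\tau^{1/2}\nt{W}\le D,\qquad\tau\nt{yW_2}\le2\nt{\pp_yW_2}.
\end{equation}

Next we argue in the same way along $X$. For small $\delta$, \eqref{Tbounds} gives $X\cdot\nabla\psi\le-z/2$ and $z|\dv X|\le\frac12$ in $\cube_\delta\cap(O\times\R)$. Thus
\[
\dv\big(z^{-1}e^{2\tau\psi}X\big)\le-\big(\tfrac12z^{-2}+\tau\big)e^{2\tau\psi}.
\]
Multiply by $Q^2$ and integrate by parts. The boundary terms vanish because $|Q|\le Cz$ and $X$ is tangent to the side walls. We obtain
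\[
\tfrac12\nt{Q/z}^2+\tau\nt{Q}^2\le2\nt{X\cdot\nabla Q}\nt{Q/z}\le2\nt{X\cdot\nabla Q}^2+\tfrac12\nt{Q/z}^2 .
\]
Together with \eqref{Qeq} and \eqref{hardy}, this yields
\begin{equation}\label{Qest}
\nt{Q}\le C\tau^{-1/2}D+R .
\end{equation}

\smallskip
\noindent\emph{Step 5. Closing the estimates.}
We bound the four terms of $D$ in turn.

Extend $W_1$, $Q$ and $F_1$ oddly in $y$ and in $z$, and by zero to $x<0$. Since $W_1=0$ on $y=0$ and on $z=0$, and since \eqref{cauchy} holds, the extensions satisfy
\[
\pp_tW_1-\Delta W_1=F_1-\pp_xQ\qquad\text{in }\R^3\times\R .
\]
The weight $\psi$ is even in $y$ and $z$, so the extension multiplies every weighted norm by $2$. By \eqref{Weq} and \eqref{hardy}, $\nt{F_1}\le CD+R$. Hence \eqref{carl} and \eqref{Qest} give, for $\tau\ge\tau_0(K,\delta)$,
\begin{equation}\label{e1}
\nt{\nabla W_1}\le C\Big(\frac\tau K\Big)^{1/2}\big(\tau^{-1/2}D+R\big)\le CK^{-1/2}D+\tau^{1/2}R .
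\end{equation}

Differentiating the formula for $W_3$ in \eqref{Wdiv}, and using \eqref{Tbounds}, we have
\[
|\nabla W_3|\le C\delta\big(|\nabla W_1|+y|\nabla W_2|\big)+C|W| .
\]
Thus, by \eqref{hardy},
\begin{equation}\label{e2}
\nt{\nabla W_3}\le C(\delta+\tau^{-1/2})D .
\end{equation}
The divergence condition in \eqref{Wdiv} gives
\begin{equation}\label{e3}
\nt{\pp_yW_2}\le\nt{\nabla W_1}+\nt{\nabla W_3}+R .
\end{equation}

Finally, $v=yW_2$ vanishes on $\pp O$ and satisfies
\[
\pp_tv-\Delta v=\big(yF_2+Q-2\pp_yW_2\big)-\pp_y(yQ).
\]
The bracket has weighted norm at most $CD+R$. We apply \eqref{energy} in $O$, and then use \eqref{hardy} and \eqref{Qest}:
\begin{equation}\label{e4}
\nt{y\nabla W_2}\le\nt{\nabla v}+\nt{W_2}\le C\nt{\pp_yW_2}+C\tau^{-1/2}D+R .
\end{equation}

Combining \eqref{e1}--\eqref{e4}, we arrive at
\[
D\le C\big(K^{-1/2}+\delta+\tau^{-1/2}\big)D+\tau^{1/2}R .
\]
Fix $K$ large, and then $\delta$ small. For all large $\tau$ the first term on the right can be absorbed, and \eqref{hardy} gives
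\[
\nt{W}\le C_{K,\delta}\,e^{-\tau\delta^2/8}.
\]
Letting $\tau\to\infty$, we find that $W=0$ where $\psi>-\delta^2/8$. Since $\psi=0$ at the origin, $w$ vanishes on a nonempty open subset of $\Om\times J$.
\end{proof}

We can now prove uniqueness in the class of weak solutions.

\begin{theorem}\label{th_unique}
Let $\nu,\kappa>0$, and let $(u,T)$ and $(\tilde u,\tilde T)$ be weak solutions of \eqref{Bous} on an open interval $J$. If $T=\tilde T$ a.e.\ in $\omega\times J$, then $u(t)=\tilde u(t)$ and $T(t)=\tilde T(t)$ in $\Om$, for every $t\in J$.
\end{theorem}

\begin{proof}
By Proposition \ref{standard}(c), almost every $t_0\in J$ is the left endpoint of an interval on which both solutions are strong. Their difference solves \eqref{lin} there, so it vanishes on that interval by Theorem \ref{th_linear}. By weak continuity in time it vanishes at $t_0$. It thus vanishes at almost every time, and by weak continuity at every time.
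\end{proof}

\begin{remark}\label{rem_geom}
Theorem \ref{th_unique} fails in a horizontally periodic layer. There $T=1-z$ is compatible both with $u=0$ and with $u=e^{-\nu\pi^2t}\sin(\pi z)\,\mathbf e_1$. It also fails in a circular cylinder, where an axisymmetric solution with swirl and its mirror image have the same temperature. We do not know whether the asymptotic statements below hold in those three-dimensional geometries.
\end{remark}

\begin{remark}
The proof is unchanged if a Coriolis force is added, since this contributes only a term of size $O(|w|)$ to \eqref{oseen}. It does not use the buoyancy either, so it applies equally to a passive tracer with the same boundary conditions.
\end{remark}

\section{Convergence analysis with observable data of type I}\label{typeI}

The following result holds for all weak solutions, whether or not they develop singularities.

\begin{theorem}\label{th_weak}
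For every $\eps>0$ there are $h_0,\gamma>0$, depending only on $\eps,\nu,\kappa,\Om,\omega$ and $c_0$, with the following property. Suppose that $I_h$ satisfies \eqref{app} with $h\le h_0$, and that $Z,\tilde Z$ are weak solutions on $(0,\infty)$ such that
\[
\limsup_{t\to\infty}\int_t^{t+1}\norm{I_h(T-\tilde T)}_{L^2(\omega)}^2ds\le\gamma .
\]
Then
\[
\limsup_{t\to\infty}\int_t^{t+1}|Z-\tilde Z|_0^2\,ds\le\eps .
\]
In particular, if $\norm{T(t)-\tilde T(t)}_{L^2(\omega)}\to0$, then $\int_t^{t+1}|Z-\tilde Z|_0^2\,ds\to0$.
\end{theorem}

\begin{proof}
Suppose that the assertion fails for some $\eps$, with $h_0=\gamma=1/n$ for every $n$. After large translations in time, we obtain weak solutions $Z_n,\tilde Z_n$ on $(0,1)$ that obey the bound of Proposition \ref{standard}(a), and interpolants $I_{h_n}$ with $h_n\le1/n$, such that
\[
\int_0^1\norm{I_{h_n}(T_n-\tilde T_n)}_{L^2(\omega)}^2ds\le\frac2n,\qquad\int_0^1|Z_n-\tilde Z_n|_0^2\,ds\ge\eps .
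\]
By \eqref{app},
\[
\norm{T_n-\tilde T_n}_{L^2(\omega\times(0,1))}\le(2/n)^{1/2}+Cc_0R_0/n\longrightarrow0 .
\]
Along a subsequence, $Z_n$ and $\tilde Z_n$ converge in $L^2(\Om\times(0,1))$ to two distinct weak solutions with the same temperature in $\omega\times(0,1)$. This contradicts Theorem \ref{th_unique}.

For the last statement, take $I_h$ to be the restriction to $\omega$, which satisfies \eqref{app} for every $h$.
\end{proof}

\section{Convergence analysis with observable data of type II}\label{typeII}

For bounded strong solutions the tolerance $\eps$ can be removed at a fixed finite resolution. The reason is that Theorem \ref{th_linear} applies to normalized differences, and so yields a linear estimate.

\begin{lemma}\label{observability}
Let $M>0$ and $0<\ell\le\ell_M$. There are $h_0>0$ and $C_*>0$ with the following property. If $I_h$ satisfies \eqref{app2} with $h\le h_0$, then the difference $d=(w,\theta)$ of any two strong solutions starting in $\K_M$ satisfies
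\begin{equation}\label{obs}
|d(\ell)|_0\le\tfrac18|d(0)|_0+C_*\norm{I_h\theta}_{L^2(\omega\times(0,\ell))}.
\end{equation}
\end{lemma}

\begin{proof}
Put $E=\omega\times(\ell/2,\ell)$. We first show that, for some $C_*$,
\begin{equation}\label{obs0}
|d(\ell)|_0\le\tfrac1{16}|d(0)|_0+C_*\norm{\theta}_{L^2(E)} .
\end{equation}
Otherwise there are pairs $Z_n,\tilde Z_n$ starting in $\K_M$ whose normalized differences
\[
d_n=(w_n,\theta_n)=\frac{Z_n-\tilde Z_n}{|Z_n(0)-\tilde Z_n(0)|_0}
\]
satisfy $|d_n(\ell)|_0>\frac1{16}+n\norm{\theta_n}_{L^2(E)}$. Each $d_n$ solves \eqref{lin}, with coefficients given by $Z_n$ and $\tilde Z_n$. By \eqref{smoothing}, $|d_n(\ell)|_0$ is bounded, so $\theta_n\to0$ in $L^2(E)$.

We use Proposition \ref{standard}(b), \eqref{smoothing} and the Aubin--Lions lemma to pass to a subsequence. Then $Z_n$ and $\tilde Z_n$ converge in $C([0,\ell];L^2)\cap L^2(0,\ell;H^1)$ to strong solutions $Z$ and $\tilde Z$. Moreover, $d_n$ converges to a limit $d$, strongly in $C([\ell/2,\ell];L^2)\cap L^2(\ell/2,\ell;H^1)$ and weakly in $L^2(\ell/2,\ell;H^2)$. This limit is a strong solution of \eqref{lin} on $(\ell/2,\ell)$. Its temperature component vanishes on $E$, and $|d(\ell)|_0\ge\frac1{16}$. This contradicts Theorem \ref{th_linear} and proves \eqref{obs0}.

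By \eqref{app2} and \eqref{smoothing},
\[
\norm{\theta}_{L^2(E)}\le\norm{I_h\theta}_{L^2(E)}+C_{M,\ell}\,c_0h\,|d(0)|_0 .
\]
It remains to choose $h_0$ so that $C_*C_{M,\ell}\,c_0h_0\le\frac1{16}$.
\end{proof}

\begin{theorem}\label{th_alg}
Let $Z$ be a strong solution of \eqref{Bous} with $Z(t)\in\K_M$ for all $t\ge0$. Let $\ell$, $h_0$ and $C_*$ be as in Lemma \ref{observability}. Suppose that $I_h$ satisfies \eqref{app2} with $h\le h_0$, that $\mu\ge16C_*^2$, and that the noise satisfies $\norm{e}_{L^2(\omega\times(t_n,t_{n+1}))}\le\bar e$ for all $n$. Then the minimum in \eqref{DA} is attained at every step. For every $B_0$ and every choice of minimizers,
\begin{equation}\label{rate}
\sup_{0\le s\le\ell}|Z_{A_n}(s)-Z(t_n+s)|_0\le C\big(2^{-n}|B_0-Z(0)|_0+\bar e\big),
\end{equation}
where $C$ is independent of $n$, $B_0$ and $\bar e$. In particular, for error-free data the velocity and the temperature are recovered in all of $\Om$ at an exponential rate.
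\end{theorem}

\begin{proof}
The set $\K_M$ is compact in $L^2$. By Proposition \ref{standard}(b) and \eqref{smoothing}, the map $A\mapsto T_A$ is continuous from $\K_M$ to $L^2(0,\ell;H^2)$ with its weak topology. Since $I_h:H^2(\Om)\to L^2(\omega)$ is bounded, the cost in \eqref{DA} is lower semicontinuous and attains its minimum.

Put $E_n=|B_n-Z(t_n)|_0$. The true state $Z(t_n)$ is a competitor, with cost at most $E_n^2+\mu\bar e^2$. Each of the two terms in the cost of $A_n$ is therefore at most this number. By the triangle inequality,
\begin{align*}
|A_n-Z(t_n)|_0&\le2E_n+\mu^{1/2}\bar e,\\
\norm{I_h\big(T_{A_n}-T(t_n+\cdot)\big)}_{L^2(\omega\times(0,\ell))}&\le\mu^{-1/2}E_n+2\bar e .
\end{align*}
Inserting these bounds in \eqref{obs}, we get
\[
E_{n+1}\le\big(\tfrac14+C_*\mu^{-1/2}\big)E_n+\big(\tfrac18\mu^{1/2}+2C_*\big)\bar e\le\tfrac12E_n+C\bar e .
\]
Hence $E_n\le2^{-n}E_0+2C\bar e$. The estimate \eqref{rate} follows from the bound on $A_n-Z(t_n)$ and \eqref{smoothing}.
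\end{proof}

Combining the last two sections, we obtain finitely many determining functionals of the temperature. Only one of the two solutions needs to be regular.

\begin{theorem}\label{th_det}
For every $M$ there is $h_1>0$ with the following property. Let $I_h$ satisfy \eqref{app} with $h\le h_1$. Let $Z$ be a strong solution with $Z(t)\in\K_M$ for all $t\ge0$, and let $\tilde Z$ be any weak solution such that
\[
\lim_{t\to\infty}\int_t^{t+1}\norm{I_h(T-\tilde T)}_{L^2(\omega)}^2ds=0 .
\]
Then $\tilde Z$ is strong for all large times, and $|Z(t)-\tilde Z(t)|_0\to0$. If the measurements agree exactly for large times, the convergence is exponential.
\end{theorem}

\begin{proof}
Let $d=Z-\tilde Z$ and $\ell=\ell_{M+1}$. Choose $\eps$ with $4C_M\eps<\ell$, where $C_M$ is the constant in Proposition \ref{standard}(d). Take $h_1$ so small that Theorem \ref{th_weak} applies with this $\eps$.

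For large $t$, we have $|d(t_0)|_0^2\le2\eps$ on a subset of $[t,t+1]$ of positive measure. Hence $\int_{t+1}^{t+2}|d|_1^2\,ds<\ell/2$. Consequently, every sufficiently late interval of length $\ell/2$ contains a set of times of positive measure at which $|d|_1\le1$. At these times $\tilde Z\in\K_{M+1}$. By Proposition \ref{standard}(b) and (c), $\tilde Z$ is eventually strong, with values in $\K_{M''}$ for some $M''\ge M$ that depends only on $M$.

Decrease $h_1$ so that Lemma \ref{observability} applies with $M''$ and $\ell''=\ell_{M''}$. Then, for large $t$,
\[
|d(t+\ell'')|_0\le\tfrac18|d(t)|_0+C_*\norm{I_h\theta}_{L^2(\omega\times(t,t+\ell''))}.
\]
Since $|d|_0$ is bounded, both conclusions follow by iteration.
\end{proof}

\begin{remark}
All the theorems hold for the two-dimensional problem in $(0,L_1)\times(0,1)$. In the proof of Theorem \ref{th_linear} one deletes $y$ and $W_2$, omits \eqref{e3} and \eqref{e4}, and obtains the first inequality in \eqref{hardy} by the same computation in the variable $z$. In two dimensions all weak solutions enter a common set $\K_M$ and remain there. Theorems \ref{th_alg} and \ref{th_det} then apply to every solution after a transient.
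\end{remark}

\section{Appendix A}

We prove Proposition \ref{regularity}.

\smallskip
\noindent\emph{Analyticity.}
Subtract $1-z$ from $T$ and $\tilde T$, and regard $(Z,\tilde Z,w,\theta)$ as the solution of one equation
\[
\pp_tY+\mathcal AY=\mathcal N(Y)\qquad\text{in }(H\times L^2)^3 .
\]
Here $\mathcal A$ consists of Stokes operators and of Laplacians with the mixed boundary conditions. It is positive and self-adjoint, and $D(\mathcal A)\subset H^2$, by \eqref{stokesH2} and by reflection. By interpolation, $D(\mathcal A^{7/8})\subset H^{7/4}\subset L^\infty$. Thus $\mathcal N$ is a continuous polynomial map on $D(\mathcal A^{7/8})$, and
\[
\norm{\mathcal N(Y)}_{L^2}\le C(1+\norm{Y}_{H^1})\norm{\mathcal A^{7/8}Y}_{L^2}.
\]
A strong solution belongs to $D(\mathcal A)$ at almost every time. By the last inequality, it remains a solution in $D(\mathcal A^{7/8})$ afterwards. Solutions of a sectorial equation with analytic nonlinearity are analytic in time, with values in the fractional power space \cite[Section 3.4]{Henry}. The equation then shows that $Y$ is analytic on $J$ with values in $D(\mathcal A)$. In particular, all its time derivatives are locally bounded in $H^2$.

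For analyticity in space we follow an idea of Masuda \cite{Masuda}. Extend $Y$ holomorphically to $t=t_1+it_2$ near $J$. Let $\mathcal Y$ consist of $Y$ and the curls of $u$, $\tilde u$ and $w$. We use the vorticity equations, the temperature equations, and the identity $\Delta v=-\curl\curl v$ for divergence free $v$. Since holomorphic functions are harmonic in $(t_1,t_2)$, we obtain
\[
(\Delta+\pp_{t_1}^2+\pp_{t_2}^2)\mathcal Y=\mathcal P(\mathcal Y,\nabla\mathcal Y,\pp_{t_1}\mathcal Y),
\]
where $\mathcal P$ is a polynomial. Interior elliptic estimates in the space variables, starting from $Y\in H^2$, show that $\mathcal Y$ is smooth. Smooth solutions of analytic elliptic systems are real analytic \cite{Morrey}. This proves (i).

\smallskip
\noindent\emph{Regularity up to the boundary.}
All the bounds below are locally uniform in $t$. Since $H^2\subset W^{1,6}\subset C^{1/2}$, the time derivatives, the advection terms and the buoyancy terms in the three momentum equations belong to $L^6$. The estimates \eqref{stokesH2} and \eqref{stokesC1} give the assertions about $u$, $\tilde u$, $w$ and $q$. Also $\pp_tw\in H^2\subset C^\sigma$.

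For the temperature, write
\[
\Delta T=f:=\kappa^{-1}(\pp_tT+u\cdot\nabla T).
\]
Both $f$ and $\pp_tf$ belong to $L^6$. Reflect $T-(1-z)$ evenly across the sides and oddly across the top and the bottom. Periodic elliptic estimates give $T,\pp_tT\in W^{2,6}\subset C^{1,1/2}$. Hence $f\in C^\sigma(\overline\Om)$. Since $f=0$ on $\Gamma_0\cup\Gamma_1$, its reflection is also $C^\sigma$. Schauder estimates give $T\in C^{2,\sigma}(\overline\Om)$, and therefore $f\in C^{1,\sigma}(\overline\Om)$.

The function $T_y\in C^{1,\sigma}(\overline\Om)$ solves $\Delta T_y=f_y$. It vanishes on $y=0,L_2$ and on $z=0,1$, and has zero normal derivative on $x=0,L_1$. Reflect it evenly in $x$ and oddly in $z$. Since $f_y=0$ on $z=0,1$, we obtain a Dirichlet problem in the slab $0<y<L_2$ with a $C^\sigma$ right-hand side. Boundary Schauder estimates give $T_y\in C^{2,\sigma}(\overline\Om)$. The same argument applies to $T_x$. Finally,
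\[
T_{zzz}=f_z-T_{xxz}-T_{yyz}\in C^\sigma(\overline\Om).
\]
This proves (ii).

\smallskip
\noindent\emph{The bottom plate.}
On $\overline\Gamma_0$ we have $T_{zz}=f-T_{xx}-T_{yy}=0$. After even reflection across the sides, $T$ is a classical solution of an advection--diffusion equation with bounded drift in a periodic layer. It satisfies $T\le1$, equals $1$ on the bottom, and equals $0$ on the top. The strong maximum principle and Hopf's lemma give $T_z<0$ on the whole bottom of the layer, which includes the edges and corners of $\Gamma_0$. This proves (iii). \qed

\section{Appendix B}

We prove Lemma \ref{carleman}. In this appendix $\norm{\cdot}$ and $(\cdot,\cdot)$ are the unweighted $L^2$ norm and inner product in space and time. On $\cube_{2\delta}$ we have $|Kx|,|y|,|z|,|t|\le\frac14$. Hence, for $\tau\ge1$,
\begin{equation}\label{psib}
|\psi_x|\ge\tfrac34,\qquad\tau^2|\nabla\psi|^2+\tau|\psi_t|\le2\tau^2 .
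\end{equation}
Write $P_\tau=e^{\tau\psi}(\pp_t-\Delta)e^{-\tau\psi}=\mathcal S+\mathcal T$, where
\[
\mathcal S=-\Delta-\tau^2|\nabla\psi|^2-\tau\psi_t,\qquad\mathcal T=\pp_t+2\tau\nabla\psi\cdot\nabla+\tau\Delta\psi .
\]
The operator $\mathcal S$ is symmetric and $\mathcal T$ is antisymmetric. The function $U=e^{\tau\psi}v$ satisfies $P_\tau U=F'+\dv G'$, with $G'=e^{\tau\psi}G$ and $F'=e^{\tau\psi}(F-\tau\nabla\psi\cdot G)$. Thus
\[
N:=\norm{G'}+\tau^{-1}\norm{F'}\le C\big(\nt{G}+\tau^{-1}\nt{F}\big).
\]
We may pair the equation with $U$, since $\pp_tU\in L^2(\R;H^{-1}(O))$. By \eqref{psib},
\[
\norm{\nabla U}^2\le2\tau^2\norm{U}^2+N\big(\tau\norm{U}+\norm{\nabla U}\big),
\]
so that
\begin{equation}\label{enU}
\norm{\nabla U}\le C\big(\tau\norm{U}+N\big).
\end{equation}
As $\nt{\nabla v}\le\norm{\nabla U}+C\tau\norm{U}$, this proves \eqref{energy}.

Now let $O=\R^3$. For $\varphi\in C_c^\infty(\cube_{2\delta})$, computing the commutator of $\mathcal S$ and $\mathcal T$ gives
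\begin{align*}
2(\mathcal S\varphi,\mathcal T\varphi)&=\int4\tau\big(K\varphi_x^2-\varphi_y^2-\varphi_z^2\big)+\big(4\tau^3(K\psi_x^2-y^2-z^2)-\tau\big)\varphi^2\\
&\ge-4\tau\norm{\nabla\varphi}^2+\big(\tfrac94K-\tfrac32\big)\tau^3\norm{\varphi}^2 .
\end{align*}
Moreover, by \eqref{psib},
\[
4\tau\norm{\nabla\varphi}^2\le4\tau\norm{\mathcal S\varphi}\norm{\varphi}+8\tau^3\norm{\varphi}^2\le\norm{\mathcal S\varphi}^2+12\tau^3\norm{\varphi}^2 .
\]
Since $\norm{P_\tau\varphi}^2\ge\norm{\mathcal S\varphi}^2+2(\mathcal S\varphi,\mathcal T\varphi)$ and $K\ge12$, we conclude that
\begin{equation}\label{L2carl}
\norm{P_\tau\varphi}^2\ge K\tau^3\norm{\varphi}^2 .
\end{equation}

Let $\mathcal J$ be a standard mollifier in the space variables, of radius $\rho=\eps/\tau$, with $0<\eps\le1$. By \eqref{enU},
\[
\norm{U-\mathcal JU}\le\rho\norm{\nabla U}\le C\eps\big(\norm{U}+\tau^{-1}N\big).
\]
Fix the absolute constant $\eps$ so that $C\eps\le\frac12$. Then
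\begin{equation}\label{lowhigh}
\norm{U}\le2\norm{\mathcal JU}+\tau^{-1}N .
\end{equation}
For $\tau>1/\delta$, the function $\mathcal JU$ has compact support in $\cube_{2\delta}$. Its time derivative and its second space derivatives belong to $L^2$, so \eqref{L2carl} applies to it by density.

Only the terms $2\tau\nabla\psi\cdot\nabla$ and $\tau^2|\nabla\psi|^2$ of $P_\tau$ fail to commute with $\mathcal J$. The functions $\nabla\psi$ and $|\nabla\psi|^2$ have Lipschitz constants at most $CK$ on $\cube_{2\delta}$. Friedrichs' commutator lemma therefore gives
\[
\norm{[P_\tau,\mathcal J]U}\le C(K\tau+K\tau^2\rho)\norm{U}\le CK\tau\norm{U}.
\]
We also have $\norm{\mathcal J(F'+\dv G')}\le C\tau N$. Hence, by \eqref{L2carl},
\[
\norm{\mathcal JU}\le C(K\tau)^{-1/2}N+C(K/\tau)^{1/2}\norm{U}.
\]
Insert this in \eqref{lowhigh}. If $\tau$ exceeds a sufficiently large multiple of $K$, we obtain $\norm{U}\le C(K\tau)^{-1/2}N$. Together with \eqref{enU}, this gives
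\[
\nt{\nabla v}\le C\big(\tau\norm{U}+N\big)\le C(\tau/K)^{1/2}N,
\]
which is \eqref{carl}. \qed

\end{document}
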